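\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Zero-mass NLS with partial confinement]{The existence range for the zero-mass partially confined nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

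\begin{document}

\begin{abstract}
We ask for which $p>1$ the equation
$$
(-\Delta+|y|^2-d)u=u^p,\qquad (y,z)\in\R^d\times\R^m,\quad N=d+m,
$$
has a positive finite-energy solution. Chen, Wang, Zhang and Zhong showed that this requires $m\ge5$ and
$\max\{\frac m{m-2},\frac{N+2}{N-2}\}<p<\frac{m+2}{m-2}$, and asked whether solutions exist anywhere in this window. We prove that they do, for all $d\ge1$ and $m\ge5$. The upper end of the window is always sharp, and the lower end is sharp if and only if $m\ge d+3$. Moreover, there are absolute constants $1<c_0<C_0$ with the following properties. If $m\ge C_0d$, a solution exists if and only if $\frac{N+2}{N-2}<p<\frac{m+2}{m-2}$. If $d+3\le m\le c_0d$, the exponents admitting a solution do not form an interval.
\end{abstract}

\maketitle

\section{Introduction}

We consider the zero-mass equation
\begin{equation}\label{eq:main}
(H-d)u=u^p,\qquad H:=-\Delta+|y|^2,\qquad x=(y,z)\in\R^d\times\R^m,
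\end{equation}
where $d,m\ge1$, $N=d+m$ and $p>1$. Put
$$
X:=\{v\in H^1(\R^N):|y|v\in L^2(\R^N)\},\qquad p_k:=\frac{k+2}{k-2}\quad(k\ge3).
$$
A \emph{finite-energy solution} is a positive solution $u\in C^2\cap X\cap L^{p+1}$ of \eqref{eq:main}. Let $\cP=\cP(d,m)$ be the set of exponents $p>1$ for which one exists.

Solutions of $(H+\lambda)u=u^p$ are standing waves in a trap that confines only the variables $y$; see \cite{BBJV,JS}. The spectrum of $H$ is $[d,\infty)$, so \eqref{eq:main} is the case $\lambda=-d$, where coercivity is lost. The equation behaves like the Lane--Emden equation of $\R^N$ at small scales and like that of $\R^m$ at large scales.

A Liouville theorem for \eqref{eq:main} with $(d,m)=(2,1)$ appears in Jeanjean and Song \cite{JS}. The general problem was treated by Chen, Wang, Zhang and Zhong \cite[Theorem 1.1]{CWZZ}. They proved that $\cP=\varnothing$ for $m\le4$, and that
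\begin{equation}\label{eq:window}
\cP\subset\cW:=\Bigl(\max\Bigl\{\frac m{m-2},\,p_N\Bigr\},\ p_m\Bigr)\qquad\text{for }m\ge5.
\end{equation}
In \cite[Remark 1.4]{CWZZ} they ask whether there is a solution for any $p\in\cW$. Zhong \cite{Zh} then constructed, for Sobolev-subcritical nonlinearities and $\lambda>-d$, a continuum of solutions joining an $m$-dimensional profile to an $N$-dimensional one. That theory does not reach $\cW$, where every exponent is supercritical in $\R^N$.

The natural conjecture is $\cP=\cW$. We prove it when $m/d$ is large, disprove it when $m/d$ is at most a constant larger than one, and decide it near both ends of $\cW$ in all dimensions. The main ingredients are these.
\begin{itemize}
\item The truncations $\min\{u,\lambda e^{-|y|^2/2}\}$ show that only the high levels of $u$ matter in the Pohozaev identity of \cite{CWZZ}. A flux bound, or a Fisher information estimate in high dimension, forces these levels to be too concentrated for that identity.
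\item For existence we treat $p$ as an unknown and use the height $u(0)$ as the continuation parameter. The ends of the parameter interval correspond to the Aubin--Talenti bubbles of $\R^m$ and $\R^N$.
\item When $d/m$ is small, a one-peak condition on $z\mapsto\|u(\cdot,z)\|_{L^2(\R^d)}$ improves itself. This gives a priori bounds along the whole continuum, although the problem is supercritical.
\end{itemize}

\begin{theorem}[Liouville results inside the window]\label{thm:liou}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $5\le m\le d+2$, there is $\eta=\eta(d,m)>0$ such that \eqref{eq:main} has no finite-energy solution for $1<p<\frac m{m-2}+\eta$.
\item There are absolute constants $c_0>1$ and $\delta_0>0$ such that $1+(2+\delta_0)/m\in\cW\setminus\cP$ whenever $d+3\le m\le c_0d$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Existence near the Sobolev exponents]\label{thm:ends}
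Let $d\ge1$ and $m\ge5$. There is $\eta=\eta(d,m)>0$ such that $(p_m-\eta,p_m)\subset\cP$ and, if $m\ge d+3$, also $(p_N,p_N+\eta)\subset\cP$.
\end{theorem}

\begin{theorem}[The sharp existence range]\label{thm:full}
There is an absolute constant $C_0$ such that, for $m\ge C_0d$, equation \eqref{eq:main} has a finite-energy solution if and only if
$$
\frac{N+2}{N-2}<p<\frac{m+2}{m-2}.
$$
\end{theorem}

The solutions we construct are smooth and bounded, and depend only on $|y|$ and $|z|$. Since $p_N>m/(m-2)$ exactly when $m\ge d+3$, the theorems give, for all $d\ge1$ and $m\ge5$,
$$
\cP\ne\varnothing,\qquad \sup\cP=\sup\cW,\qquad \inf\cP=\inf\cW\iff m\ge d+3.
$$
For $d+3\le m\le c_0d$ the set $\cP$ reaches both ends of $\cW$ but misses an interior point, so it is not an interval. Thus the hypothesis $m\ge C_0d$ in Theorem \ref{thm:full} is optimal up to the value of $C_0$, and it cannot be replaced by $m\ge d+3$.

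Theorems \ref{thm:liou}\,(i) and \ref{thm:ends} parallel the results of Bam\'on, Flores and del Pino \cite{BFP} on radial solutions of $\Delta u+u^p+u^q=0$ with one subcritical and one supercritical power. Their results suggested these two statements, but their phase-space method is not available here.

\begin{remark}[Remaining questions]
We do not compute $c_0$ or $C_0$. For $5\le m<C_0d$ we do not determine all of $\cP$. In particular, we do not know whether $\cP=\cW$ for $d=1$ and every $m\ge5$.
\end{remark}

Section \ref{sec:lin} collects facts about $H-d$. Theorems \ref{thm:liou}, \ref{thm:ends} and \ref{thm:full} are proved in Sections \ref{sec:liou}, \ref{sec:ends} and \ref{sec:full}, respectively.

\smallskip
\noindent\textbf{Notation.} From now on $m\ge5$. We write
$$
\e:=p-1,\quad a:=2/\e,\quad r:=|y|,\quad s:=|z|,\quad \phi:=e^{-r^2/2},\quad \phi_0:=\pi^{-d/4}\phi,
$$
and $\jb x:=(1+|x|^2)^{1/2}$, $H_y:=-\Delta_y+r^2$. For a solution $u$ we put $F:=u^\e$, $W:=u/\phi$ and $\cE:=\int u^{p+1}$.

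\section{The operator $H-d$ at the threshold}\label{sec:lin}

\subsection{The quadratic form and a truncated Pohozaev inequality}
For $v\in X$ let
$$
Q[v]:=\int\bigl(|\nabla v|^2+(r^2-d)v^2\bigr)=\int\phi^2|\nabla(v/\phi)|^2 ,
$$
and let $Q[\cdot,\cdot]$ be the associated bilinear form. Write $v=v_0(z)\phi_0+v^\perp$ with $v^\perp(\cdot,z)\perp\phi_0$. The oscillator has spectral gap $2$, so
\begin{equation}\label{eq:split}
Q[v]=\|\nabla v_0\|_2^2+Q[v^\perp],\qquad 2\|v^\perp\|_2^2\le Q[v^\perp],\qquad \|\nabla v^\perp\|_2^2\le(1+d/2)Q[v^\perp].
\end{equation}
Let $u$ be a finite-energy solution. Picone's identity gives $Q[v]\ge\int Fv^2$ on $X$. By \cite[Lemma 3.10]{CWZZ}, which holds for every $p>1$ in this class (see the proof of \cite[Proposition 3.11]{CWZZ}),
\begin{equation}\label{eq:poh}
Q[u]=\cE,\qquad \int(d-2r^2)u^2=\frac{(N-2)\e-4}{2(p+1)}\,\cE .
\end{equation}
For $\lambda>0$ put $u_\lambda:=\min\{u,\lambda\phi\}\in X$. Testing the equation with $u_\lambda$ gives
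$$
E(\lambda):=Q[u_\lambda]=\int_{\{W<\lambda\}}\phi^2|\nabla W|^2=\int u^pu_\lambda .
$$

\begin{lemma}\label{lem:trunc}
For every finite-energy solution and every $\lambda>0$,
$$
\frac{(N-2)\e-4}{2(p+1)}\,\cE\le\frac d2E(\lambda)+\int(d-2r^2)(u^2-u_\lambda^2).
$$
\end{lemma}

\begin{proof}
The function $v=u_\lambda$ is the minimum of two supersolutions of $H-d$. Hence $Q[v,\varphi]\ge0$ for $0\le\varphi\in X$. Let $\phi_2:=(d-2r^2)\phi_0$, so that $(H_y-d)\phi_2=4\phi_2$, and let $\psi:=(4-\Delta_z)^{-1}v_0\ge0$. The choice $\varphi=(d\phi_0-\phi_2)\psi\ge0$ gives
$$
\int v\phi_2v_0=Q[v,\phi_2\psi]\le d\,Q[v,\phi_0\psi]\le\frac d4\|\nabla v_0\|_2^2 .
$$
Since $\phi_2\perp\phi_0$, \eqref{eq:split} yields
$\int(d-2r^2)v^2\le2\int v\phi_2v_0+d\|v^\perp\|_2^2\le\frac d2Q[v]$. Now use \eqref{eq:poh}.
\end{proof}

\subsection{A compact family of Green operators}
For $\tau\in[0,1)$ put $\omega:=\tau/(1-\tau)$ and
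$$
L_\tau:=(1+\omega)(-\Delta_y+\tau^2r^2-\tau d)-\Delta_z .
$$
If $0<\tau<1$ and $L_\tau w=w^p$, then
\begin{equation}\label{eq:scale}
u(y,z):=\omega^{-1/\e}\,w(y/\sqrt\tau,\,z/\sqrt\omega)
\end{equation}
solves \eqref{eq:main}. With $h:=\tanh(2\omega t)$, Mehler's formula for $T^\tau_t:=e^{-tL_\tau}$ reads
\begin{equation}\label{eq:mehler}
T^\tau_tf(y,z)=(1+h)^{d/2}e^{-\tau hr^2/2}\,
\mathbb Ef\bigl(\sqrt{1-h^2}\,y+\sqrt{h/\tau}\,\mathsf Y,\ z+\sqrt{2t}\,\mathsf Z\bigr),
\end{equation}
where $(\mathsf Y,\mathsf Z)$ is a standard Gaussian vector. This formula extends continuously to $\tau\in[0,1]$, with $h/\tau=2t$ at $\tau=0$ and $\omega=\infty$, $h=1$ at $\tau=1$. Set $G_\tau:=\int_0^\infty T_t^\tau\dd t$. Then
$$
G_0=(-\Delta)^{-1},\qquad G_1f=\phi_0\,(-\Delta_z)^{-1}\int f\phi_0\dd y .
$$
Let $Y_\gamma$ be the Banach space of continuous functions of $(r,s)$ with finite norm $\sup\jb x^\gamma|w|$.

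\begin{lemma}\label{lem:green}
Let $0<\gamma<\gamma'<m-2$. The operators $G_\tau:Y_{\gamma'+2}\to Y_{\gamma'}$ are bounded uniformly in $\tau\in[0,1]$. The map $(\tau,f)\mapsto G_\tau f$ is continuous and compact from $[0,1]\times Y_{\gamma'+2}$ to $Y_\gamma$.
\end{lemma}

\begin{proof}
Put $\sigma=\gamma'+2<m$. We claim that
\begin{equation}\label{eq:heat}
T_t^\tau\jb x^{-\sigma}\le C(1+t+|x|^2)^{-\sigma/2}.
\end{equation}
This bound is classical for the heat semigroup of $\R^k$ with $k>\sigma$. If $\omega t\le1$, dropping the potential gives $T_t^\tau\le e^de^{\omega t\Delta_y}e^{t\Delta}$ on nonnegative functions, and \eqref{eq:heat} follows. If $\omega t\ge1$, then $h\ge1/2$, and \eqref{eq:mehler} bounds the left side by $Ce^{-\tau r^2/4}(1+t+s^2)^{-\sigma/2}$. In this case $\tau\ge1/(1+t)$, so \eqref{eq:heat} holds again. Integration in $t$ proves the first assertion.

Since $h/\tau\ge\tanh 2t$, formula \eqref{eq:mehler} also gives $|\nabla T_t^\tau f|\le C(1+t^{-1/2})\|f\|_\infty$. With \eqref{eq:heat}, this makes the functions $G_\tau f$ equicontinuous for $f$ in a bounded set. Compactness follows from the Arzel\`a--Ascoli theorem. If $(\tau_j,f_j)\to(\tau,f)$, then $G_{\tau_j}f_j\to G_\tau f$ pointwise by dominated convergence, and hence in $Y_\gamma$ by compactness.
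\end{proof}

\section{Liouville theorems inside the window}\label{sec:liou}

\subsection{Exponents close to $m/(m-2)$}
In this subsection $5\le m\le d+2$, $u$ is a finite-energy solution, and $\delta:=(m-2)p-m>0$ is small. Constants depend only on $d$ and $m$, and $o(1)$ refers to $\delta\to0$. Note that $a<m-2\le d$ and $\e\le7/10$. Put
$$
\bar u(z):=\int u\phi\dd y,\qquad \|f\|_*:=\sup_{t>0}t^{a/2}\|e^{t\Delta}f\|_\infty,\qquad \Lambda:=\delta^{-a/(d\e)} .
$$

\begin{lemma}\label{lem:flux}
Let $K_0:=(m-2)|\mathbb S^{m-1}|(2\pi)^{d/2}$. For all $z_0\in\R^m$ and $\rho>0$,
\begin{equation}\label{eq:flux}
\Phi(\rho):=\int_{\{|z-z_0|<\rho\}}u^p\phi\dd x\le K_0\Bigl(\frac{(m-2)\delta}{\e}\Bigr)^{1/\e}\rho^{m-2-a}.
\end{equation}
Moreover, $\|\bar u\|_*\le C\delta^{1/\e}$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $-\Delta\bar u=\int u^p\phi\dd y\ge(2\pi)^{-\e d/2}\bar u^p$. The mean of $\bar u\in L^2(\R^m)$ over $\partial B_\rho(z_0)$ equals
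$$
\int_\rho^\infty\frac{\Phi(t)\dd t}{|\mathbb S^{m-1}|t^{m-1}}\ge\frac{\Phi(\rho)\rho^{2-m}}{(m-2)|\mathbb S^{m-1}|}.
$$
A second use of Jensen's inequality gives $\Phi'\ge(m-2)^{-1}K_0^{-\e}\rho^{-1-\delta}\Phi^p$. Integrating $\Phi'/\Phi^p$ over $(\rho,\infty)$ proves \eqref{eq:flux}, because $\delta/\e=m-2-a$. Thus all spherical means of $\bar u$ are at most $C\delta^{1/\e}\rho^{-a}$, which gives the last assertion.
\end{proof}

We shall use the refined Sobolev inequality \cite{GMO,Le}
\begin{equation}\label{eq:ledoux}
\int_{\R^k}|f|^{p+1}\le C\|f\|_*^\e\,\|\nabla f\|_2^2,\qquad f\in H^1(\R^k),
\end{equation}
whose constant is locally bounded in $p>1$.

\begin{lemma}\label{lem:high}
For every $\kappa\in(0,1]$,
$$
\frac{(N-2)\e-4}{2(p+1)}\,\cE\le\int_{\{u>\kappa\Lambda\}}(d-2r^2)_+u^2+\bigl(C\kappa^{1/5}+o(1)\bigr)\Lambda^{-\e}\cE .
$$
\end{lemma}

\begin{proof}
Let $\theta=a/(a+d)\le1/2$. Then $u_\lambda\le\lambda^{1-\theta}(u\phi)^\theta$. Also
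$e^{t\Delta}(u\phi)\le(4\pi t)^{-d/2}e^{t\Delta_z}\bar u\le C\delta^{1/\e}t^{-(a+d)/2}$. Jensen's inequality therefore gives $\|u_\lambda\|_*\le C(\lambda/\Lambda)^{1-\theta}$.

Apply \eqref{eq:ledoux} to $(u_\lambda)_0$ in $\R^m$ and to $u_\lambda^\perp$ in $\R^N$. Since $0\le(u_\lambda)_0\le\bar u$, Lemma \ref{lem:flux} and \eqref{eq:split} give
$$
\int u_\lambda^{p+1}\le C\bigl(\delta+(\lambda/\Lambda)^{\e(1-\theta)}\bigr)E(\lambda)\le\tfrac1{10}E(\lambda)\qquad\text{for }\lambda\le c\Lambda .
$$
The function $E$ is concave, and $E-\lambda E'=\int_{\{W\le\lambda\}}u^{p+1}$ for almost every $\lambda$. Hence $\lambda E'\ge\frac9{10}E$ for $\lambda\le c\Lambda$. As $E\le\cE$, we get
$$
E(\lambda)\le C(\lambda/\Lambda)^{9/10}\cE\qquad\text{for all }\lambda>0.
$$
In particular $E(1)=o(\Lambda^{-\e})\cE$, and
$$
\int_{\{\lambda<W\le2\lambda\}}(d-2r^2)_+u^2\le C\lambda^{-\e}E(2\lambda)\le C(\lambda/\Lambda)^{9/10-\e}\Lambda^{-\e}\cE .
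$$
Sum over dyadic $\lambda\le e^{d/4}\kappa\Lambda$, and apply Lemma \ref{lem:trunc} with $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liou}\,(i)]
By \eqref{eq:window}, it suffices to exclude a sequence of solutions with $\delta\downarrow0$. If $m<d+2$, the left side in Lemma \ref{lem:high} is at least $c\cE$. For $\kappa=1$ the right side is at most $C\Lambda^{-\e}\cE=o(\cE)$, a contradiction.

Now let $m=d+2$, so that $d\ge3$ and $p\downarrow p_N$. Both sides are then of order $\delta\cE$, and we must compare constants. We have
\begin{equation}\label{eq:rel}
(N-2)\e-4=2\delta,\qquad \Lambda^{-\e}=(1+o(1))\delta,\qquad \Lambda^{1+\delta}\delta^{1/\e}=1+o(1).
\end{equation}
Put $l=\Lambda^{-\e/2}$, $v(x)=\Lambda^{-1}u(lx)$, $c_d=d/(2d+2)$ and
$$
g:=(d-2l^2r^2)_+\,v^2\,\mathbf 1_{\{v>\kappa\}},\qquad h:=v^{p+1}.
$$
By Lemma \ref{lem:high} we can fix $\kappa$ so that $\int g\ge0.9c_d\int h$ for small $\delta$. Let $h^*$ be the Hardy--Littlewood maximal function of $h$. H\"older's inequality and the weak type $(1,1)$ estimate give
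$\int_{\{h^*>K\}}g\le CK^{-\e/(p+1)}\int h$. Fix $K$ so that $\Omega:=\{g>0,\ h^*\le K\}$ satisfies
\begin{equation}\label{eq:Omega}
\int_\Omega g>0.8\,c_d\int h .
\end{equation}

\step{Step 1: limits at points of $\Omega$.}
Take any points $x_j=(y_j,z_j)\in\Omega$ along the sequence. After passing to a subsequence, $ly_j\to y_*$ with $|y_*|^2\le d/2$. We have $-\Delta v+l^2(l^2r^2-d)v=v^p$ and $h^*(x_j)\le K$. So $v(x_j+\cdot)$ is bounded in $L^{p+1}_{\rm loc}$ and, by Caccioppoli's inequality, in $H^1_{\rm loc}$. A subsequence converges in $L^2_{\rm loc}$ and almost everywhere to an $H^1_{\rm loc}$ solution $U\ge0$ of $-\Delta U=U^{p_N}$. This solution is classical by the Brezis--Kato argument.

Moreover, $-\Delta v\le v+v^p$, and the right side has bounded averages on all balls centered at $x_j$. Hence the average of $v$ on $B_\rho(x_j)$ is at least $\kappa-C_K\rho^2$, and $U(0)\ge\kappa$. By the classification of positive solutions of the critical equation \cite{CGS},
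$$
U(x)=\bigl(N(N-2)\bigr)^{d/2}\Bigl(\frac{\mu}{\mu^2+|x-x_0|^2}\Bigr)^{d}
$$
for some $\mu>0$ and $x_0\in\R^N$. Fatou's lemma, \eqref{eq:flux} with $\rho=1$, and \eqref{eq:rel} give $\phi(y_*)\int U^{p_N}\le K_0(d^2/2)^{d/2}$. Here
$$
\int U^{p_N}=\frac{4\pi^{N/2}}{\Gamma(d)}\bigl(4d(d+1)\bigr)^{d/2}\mu^d,\qquad K_0=\frac{4\pi^{N/2}2^{d/2}}{\Gamma(d/2)} .
$$
Since $\Gamma(d)/\Gamma(d/2)\le d^{d/2}$, it follows that
\begin{equation}\label{eq:mu}
\mu^2\le e^{|y_*|^2/d}\frac{d^2}{4(d+1)} .
\end{equation}
A Beta integral gives $\int U^2/\int U^{p_N+1}=\frac{2d+1}{2d(d^2-1)}\mu^2$. Using $(d-2t)e^{t/d}\le d$ for $t\ge0$, and $d\ge3$, we obtain
\begin{equation}\label{eq:23}
(d-2|y_*|^2)\int U^2\le\frac{d(2d+1)}{4(d^2-1)}\,c_d\int U^{p_N+1}\le\frac23\,c_d\int U^{p_N+1}.
\end{equation}
Also, \eqref{eq:mu} and $U(0)\ge\kappa$ bound $\mu$ and $|x_0|$ from above. So there is $R=R(d,\kappa)$ such that every such limit satisfies $\int_{B_R}U^{p_N+1}\ge0.9\int U^{p_N+1}$.

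\step{Step 2: choice of the points.}
If $|x-x'|<R$, then $B_R(x')\subset B_{2R}(x)$. Hence, by Fubini's theorem,
$$
\int_\Omega g(x)\frac{\int_{B_R(x)}h}{\int_{B_{2R}(x)}g}\dd x
\le\int_\Omega\int_{B_R(x)}\frac{g(x)h(x')}{\int_{B_R(x')}g}\dd x'\dd x\le\int h .
$$
By \eqref{eq:Omega} we can therefore choose $x_j\in\Omega$ with $\int_{B_{2R}(x_j)}g\ge0.8c_d\int_{B_R(x_j)}h$. In the limit,
$(d-2|y_*|^2)\int U^2\ge0.72\,c_d\int U^{p_N+1}$. This contradicts \eqref{eq:23}.
\end{proof}

\subsection{A gap in high dimensions}
The constants above depend on the dimension. The next lemma is a dimension-free substitute. It combines a blow-up argument in the spirit of Fujita \cite{Fu} with Stam's inequality for the Fisher information \cite{St}.

\begin{lemma}\label{lem:fisher}
Let $u$ be a positive classical solution of \eqref{eq:main}. Let $0\le f\in X$ be smooth, with $\|f\|_2=1$ and $W\ge\lambda$ on $\operatorname{supp}f$. Put
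$\alpha=\frac2d\|\nabla_yf\|_2^2$, $\alpha'=\frac2m\|\nabla_zf\|_2^2$ and $B_0=\int r^2f^2$. Then
\begin{equation}\label{eq:fisher}
\e\lambda^\e e^{-\e B_0}\int_0^\infty\frac{e^{\e d(1-e^{-T})/4}\dd T}{(1+\alpha\min\{T,1\})^{\e d/2}(1+\alpha'T)^{\e m/2}}\le4 .
\end{equation}
\end{lemma}

\begin{proof}
By truncation and Fatou's lemma we may assume that $f$ has compact support. Let $(Y_0,Z_0)$ have density $f^2$, and let $\rho_t$ be the density of
$$
\bigl(e^{-2t}Y_0+\sqrt{(1-e^{-4t})/2}\,\mathsf Y,\ Z_0+\sqrt{2t}\,\mathsf Z\bigr),
$$
with $(\mathsf Y,\mathsf Z)$ an independent standard Gaussian vector. Then $\partial_t\rho=\operatorname{div}(\rho\nabla\log(\rho/\phi^2))$. The moment $B(t):=\int r^2\rho_t$ satisfies $B'=2d-4B$, so $B\ge d(1-e^{-4t})/2$.

Put $P(t):=\int\rho_t\log W$. Testing \eqref{eq:main} with $\chi^2/u$, where $\chi$ is a cutoff, shows that $\int_{B_R}(|\nabla\log u|^2+F)$ grows at most polynomially in $R$. By Poincar\'e's inequality, so does $\int_{B_R}|\log u|^2$. Since $\rho_t$ has Gaussian tails, $P$ is continuous on $[0,\infty)$ and we may integrate by parts. Using $\Delta W-2y\cdot\nabla_yW=-FW$, we find
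$$
P'=-\int\rho\,\nabla\log(\rho/\phi^2)\cdot\nabla\log W=-\int\rho\,(F+|\nabla\log W|^2).
$$
Take twice the first expression minus the second, and complete the square. With Jensen's inequality this gives
$$
P'\ge\int\rho F-\int\rho|\nabla\log(\rho/\phi^2)|^2\ge e^{\e(P-B/2)}-(I_y-2d)-I_z+B',
$$
where $I_y=\int|\nabla_y\rho|^2/\rho$ and $I_z=\int|\nabla_z\rho|^2/\rho$.

The score of a sum of independent vectors is the conditional expectation of the score of either summand. Hence $1/I_y$ and $1/I_z$ are superadditive under convolution, which is Stam's inequality. Thus
$$
I_y\le\frac{2d\alpha}{e^{-4t}+\alpha(1-e^{-4t})},\qquad I_z\le\frac{2m\alpha'}{1+4\alpha't}.
$$
Consequently $I_y-2d+I_z\le(\log\Theta)'$, where
$$
\Theta:=\bigl(e^{-4t}+\alpha(1-e^{-4t})\bigr)^{d/2}(1+4\alpha't)^{m/2}.
$$
The function $\Xi:=P+\log\Theta-B$ therefore satisfies $\Xi(0)\ge\log\lambda-B_0$ and $e^{-\e\Xi}\Xi'\ge\Theta^{-\e}e^{\e B/2}$. Integrating over $(0,\infty)$ and putting $T=4t$ gives \eqref{eq:fisher}.
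\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liou}\,(ii)]
Let $\delta>0$ be small, and assume $\e m=2+\delta$ and $d\le m\le(1+\delta^2)d$. In this proof $o(1)$ refers to $\delta\to0$, uniformly in all other quantities. We have
\begin{equation}\label{eq:coef}
\frac{(N-2)\e-4}{2(p+1)}=\frac\delta2+O(\delta^2+m^{-1}),
\end{equation}
so $p\in\cW$ when $m$ is large in terms of $\delta$. Suppose that $u$ is a finite-energy solution.

Fix $0\le\chi\in C_c^\infty(0,\delta)$ with $\int\chi^2=1$. For $\sigma\in\R$ put $f_\sigma:=u\,\chi(\e\log W-\sigma)$. Pointwise in $x$,
\begin{equation}\label{eq:ims}
\int f_\sigma^2\dd\sigma=u^2,\qquad\int|\nabla(f_\sigma/\phi)|^2\dd\sigma=(1+\e^2\|\chi'\|_2^2)|\nabla W|^2 .
\end{equation}
So the nonnegative quantities $Q[f_\sigma]-\int Ff_\sigma^2$ integrate to $\e^2\|\chi'\|_2^2\,\cE$. Call $\sigma$ \emph{good} if $Q[f_\sigma]<e^\delta\int Ff_\sigma^2$, and \emph{bad} otherwise. Then
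\begin{equation}\label{eq:bad}
\int_{\rm bad}Q[f_\sigma]\dd\sigma\le C_\delta m^{-2}\cE .
\end{equation}

\step{Step 1: good levels.}
Let $\sigma$ be good. Apply Lemma \ref{lem:fisher} to $f=f_\sigma/\|f_\sigma\|_2$ with $\lambda^\e=e^\sigma$, and put $q:=Q[f]/d$. Since $F\le e^{\sigma+\delta}$ on $\operatorname{supp}f$, we have $e^\sigma\ge e^{-2\delta}qd$. Also
$$
\alpha+\alpha'\le2(q+1),\qquad\alpha'\le2q,\qquad B_0\le(q+1)d .
$$
If $q\le K$, then \eqref{eq:fisher} gives $4\ge c_K\,q\int_0^\infty(1+2qT)^{-1-\delta/2}\dd T=c_K/\delta$. Hence $1/q=o(1)$. In particular, for small $\delta$,
\begin{equation}\label{eq:good1}
e^\sigma\ge2d,\qquad \int r^2f_\sigma^2\le2Q[f_\sigma].
\end{equation}
We claim that, for small $\delta$,
\begin{equation}\label{eq:good2}
\int(d-2r^2)f_\sigma^2\le\tfrac25\delta\,Q[f_\sigma].
\end{equation}
With $\xi:=2B_0/d$ this reads $(1-\xi)/(\delta q)\le2/5$. So we may assume $\xi<1$ and $q\le3/\delta$, whence $q^\delta=1+o(1)$. By the arithmetic-geometric mean inequality, the denominator in \eqref{eq:fisher} is at most $(1+(q+1)T)^{2+\delta}$ for $T\le1$. For $T\ge1$ it is at most $((q+2)^2T)^{1+\delta/2}$. Therefore
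$$
2q\,e^{-\xi}\Bigl(\frac1q+\frac{2e^{1/2}}{\delta q^2}\Bigr)\le4+o(1).
$$
Since $(1-\xi)e^\xi\le1-\xi^2/2$, this gives
$$
\frac{1-\xi}{\delta q}\le e^{-1/2}(1-\xi)\bigl(e^\xi-\tfrac12\bigr)+o(1)\le\tfrac58e^{-1/2}+o(1)<\tfrac25 .
$$

\step{Step 2: conclusion.}
Use Lemma \ref{lem:trunc} with $\lambda^\e=d$. By \eqref{eq:good1}, every $\sigma<\log d$ is bad. So \eqref{eq:ims} and \eqref{eq:bad} give $E(\lambda)\le C_\delta m^{-2}\cE$. The other term in Lemma \ref{lem:trunc} is the integral over $\sigma$ of
$$
\int(d-2r^2)f_\sigma^2\,(1-\lambda^2/W^2)_+\dd x .
$$
For bad $\sigma$ this is at most $2Q[f_\sigma]$, because $F\ge d/2$ on $\{W>\lambda,\ r^2\le d/2\}$. For good $\sigma$ it is at most $(\frac25\delta+4\cdot2^{-2/\e})Q[f_\sigma]$, by \eqref{eq:good1} and \eqref{eq:good2}. With \eqref{eq:coef} we obtain
$$
\tfrac12\delta-C\delta^2\le\tfrac25\delta+C_\delta/m .
$$
This is false for a small absolute constant $\delta=\delta_0$ and all $m\ge m_0$. Finally, choose $c_0\in(1,1+\delta_0^2]$ so close to $1$ that $d+3\le c_0d$ forces $d\ge m_0$.
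\end{proof}

\section{Existence near the two Sobolev exponents}\label{sec:ends}

From now on $\gamma:=m-9/4$ and $J:=(1+2/\gamma,\infty)$. Then $m/2<\gamma<m-2$ and $p_m\in J$. If $m\ge d+3$, then $\gamma>(N-2)/2$, that is, $p_N\in J$. Define
$$
\mathcal T_\tau(w,p):=\bigl(G_\tau(w_+^p),\ p+w(0)-1\bigr),\qquad(\tau,w,p)\in[0,1]\times Y_\gamma\times J .
$$
Since $\gamma p>\gamma+2$ on $J$, Lemma \ref{lem:green} shows that $\mathcal T$ is continuous and of class $C^1$ in $(w,p)$. It is also compact on sets where $w$ is bounded and $p$ stays in a compact subset of $J$. Let $\mathcal S$ be the set of $(\tau,w,p)$ with $\mathcal T_\tau(w,p)=(w,p)$. On $\mathcal S$ we have $w(0)=1$ and $w=G_\tau w^p>0$.

\begin{lemma}\label{lem:S}
\begin{enumerate}[label=(\alph*)]
\item If $(\tau,w,p)\in\mathcal S$ and $0<\tau<1$, then the function $u$ in \eqref{eq:scale} is a finite-energy solution, $p\in\cW$, and
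\begin{equation}\label{eq:decay}
|u|+|\nabla u|+|D^2u|\le C_u\,e^{-r^2/8}\jb z^{-\gamma}.
\end{equation}
\item $\mathcal S$ has exactly one point $S_1$ with $\tau=1$. There $p=p_m$, and the fixed point index is $\pm1$.
\item If $m\ge d+3$, then $\mathcal S$ has exactly one point $S_0$ with $\tau=0$. There $p=p_N$, and the fixed point index is $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $u$ is a smooth positive solution with $u\le C\jb x^{-\gamma}$. For large $r$, the potential $r^2-d-F$ is positive and $e^{-r^2/4}\jb z^{-\gamma}$ is a supersolution of $H-d-F$. The maximum principle gives $u\le Ce^{-r^2/4}\jb z^{-\gamma}$, and interior estimates give \eqref{eq:decay}. As $\gamma>m/2$, $u$ has finite energy. Then $p\in\cW$ by \eqref{eq:window}.

(b), (c) For $\tau=1$ we have $w=\phi(y)V(z)$; put $k=m$ and $\kappa_p=(2/(p+1))^{d/2}$. For $\tau=0$ put $V=w$, $k=N$ and $\kappa_p=1$. In both cases the fixed point problem becomes
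$$
-\Delta V=\kappa_pV^p\ \text{ in }\R^k,\qquad V(0)=1,\qquad 0<V\le C\jb\cdot^{-\gamma}.
$$
The decay gives $\nabla V\in L^2$ and $V\in L^{p+1}$, so Pohozaev's identity forces $p=p_k$. By \cite{CGS} and symmetry, $V$ is the centered bubble of height one. Conversely, this bubble is a solution.

An element $(\psi,\varpi)$ of the kernel of $I-D\mathcal T_\tau$ has $\psi=\phi\Psi(z)$ in the first case and $\psi=\Psi$ in the second. Here $\Psi=O(\jb\cdot^{-\gamma})$, $\Psi(0)=0$, and
$$
-\Delta\Psi-p\kappa_pV^{p-1}\Psi=\varpi\,(\kappa_pV^p\log V+\partial_p\kappa_p\,V^p).
$$
Multiply by $Z:=\partial_\mu|_{\mu=1}\,\mu^aV(\mu\,\cdot)$, which solves the homogeneous equation. Scaling gives $\int V^pZ=0$ and $\int ZV^p\log V=\frac a{p+1}\int V^{p+1}>0$. Hence $\varpi=0$. The $\dot H^1$ kernel of the linearized operator is spanned by $Z$ and the translations \cite{BE}. Symmetry and $\Psi(0)=0$ then give $\Psi=0$. So the fixed point is nondegenerate.
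\end{proof}

We use the Leray--Schauder continuation theorem \cite{LS} in the following form. Let $I\subset[0,1]$ be a compact interval, and let $\mathcal K$ be a compact and relatively open subset of $\mathcal S\cap\{\tau\in I\}$. Suppose that over one end of $I$ the set $\mathcal K$ is a single point of nonzero index. Then a connected subset of $\mathcal K$ joins this point to the other end of $I$.

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Take a small closed ball in $Y_\gamma\times J$ centered at the fixed point of $\mathcal T_1$. By compactness there is $\tau_0\in(0,1)$ such that $\mathcal T_\tau$ has no fixed point on its boundary for $\tau\in[\tau_0,1]$. So a connected subset of $\mathcal S\cap\{\tau\ge\tau_0\}$ joins $S_1$ to $\{\tau=\tau_0\}$. Its projection to the $p$-axis is an interval. By Lemma \ref{lem:S}, this interval contains $p_m$ and a smaller number, and all its points other than $p_m$ lie in $\cP$. If $m\ge d+3$, the same argument applies at $S_0$.
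\end{proof}

\section{Existence in the whole window for $m\ge C_0d$}\label{sec:full}

In this section $d/m$ is small, and $u$ is a solution given by Lemma \ref{lem:S}\,(a). Put
$$
\beta:=\frac{m-2}2,\qquad\theta:=\frac{\e d}4 .
$$
Until Subsection \ref{ss:end}, all constants are absolute and $o(1)$ refers to $d/m\to0$. Since $p_N<p<p_m$, we have $\e\beta=2+o(1)$ and $\theta=o(1)$.

\subsection{Two preliminary estimates}
Let $\cL:=H-d-pF$. Differentiating the equation gives, for $b\in\R$,
\begin{align}
(\cL+2b)(\partial_{y_i}u+by_iu)&=(2b^2-2-b\e F)\,y_iu,\label{eq:Ly}\\
(\cL+2b)(\partial_{z_i}u+bz_iu)&=(2b^2-b\e F)\,z_iu,\label{eq:Lz}\\
\cL(y_1\partial_{z_1}u-z_1\partial_{y_1}u)&=2y_1z_1u.\label{eq:Lrot}
\end{align}
The case $b=1$ of \eqref{eq:Ly} is the annihilation-operator identity of \cite[Proposition 3.8]{CWZZ}. The next lemma extends the argument given there.

\begin{lemma}\label{lem:mono}
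Put $\sigma_y:=-u_r/(ru)$, $\sigma_z:=-u_s/(su)$ and $k:=\e F(0)/2$. Then
$$
0<\sigma_z\le k,\qquad\max\{1,\sigma_z\}\le\sigma_y\le1+k .
$$
Moreover, $Q[v]\ge p\int Fv^2$ for every $v\in X$ that vanishes on a coordinate hyperplane.
\end{lemma}

\begin{proof}
We first use moving planes \cite{GNN}. Hardy's inequality gives $Q[v]\ge\beta^2\int v^2/s^2$, and hence $\|v\|_{H^1(B_R)}^2\le C_RQ[v]$. Also $|x|^2F\to0$ at infinity, since $\gamma\e>2$. So there is $R$, depending on $u$, such that $p\int_AFv^2\le\frac12Q[v]$ whenever $|A\cap B_R|$ is small enough.

Let $u^\mu$ be the reflection of $u$ in $\{x_i=\mu\}$, where $\mu>0$. On $\{x_i>\mu\}$ the reflection does not increase the potential. Hence $v=(u-u^\mu)_+\mathbf 1_{\{x_i>\mu\}}$ satisfies $Q[v]\le p\int Fv^2$, and it vanishes as soon as $|\{v>0\}\cap B_R|$ is small. This starts the plane at $+\infty$. With the strong maximum principle, it also lets the plane move on as long as $u^\mu\not\equiv u$. Equality for some $\mu>0$ would make the even function $u$ periodic in $x_i$. So the plane reaches $0$, and Hopf's lemma gives $-\partial_iu>0$ on $\{x_i>0\}$.

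On this half-space $\cL(-\partial_iu)\ge0$, so Picone's identity proves the last assertion. Now consider \eqref{eq:Ly} with $b=1$ and with $b=1+k$ on $\{y_1>0\}$, \eqref{eq:Lz} with $b=k$ on $\{z_1>0\}$, and \eqref{eq:Lrot} on $\{y_1,z_1>0\}$. The right side is negative in the first case and positive in the other three. The four functions on the left vanish on the boundary, and they lie in $X$ by \eqref{eq:decay}, since $\gamma-1>m/2$. Testing with the part of opposite sign shows that each of them has, weakly, the sign of its right side. These are the four remaining inequalities.
\end{proof}

Let $Q_y$ be the form of $H_y-d$ on $\R^d$, and let $g_b:=(b/\pi)^{d/4}e^{-br^2/2}$. Then $\|g_b\|_2=1$ and
$$
Q_y[g_b]=\tfrac d2(b+b^{-1}-2),\qquad\int g_b^{p+1}=c_*b^\theta,\qquad c_*:=\pi^{-\theta}(1+\e/2)^{-d/2}.
$$
For $\lambda>0$ define
$$
\cG(\lambda):=\max_{b>0}\bigl\{\lambda c_*b^\theta-Q_y[g_b]\bigr\}.
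$$
The maximizer $b=b(\lambda)>1$ is the unique root of $\e\lambda c_*b^\theta=2(b-b^{-1})$. It satisfies $0<\lambda b'/b\le(1-\theta)^{-1}$, and
$$
\vartheta(\lambda):=\frac{\lambda\cG'(\lambda)}{\cG(\lambda)}=\frac{\lambda c_*b^\theta}{\cG(\lambda)}=\Bigl(1-\theta\,\frac{b-1}{b+1}\Bigr)^{-1}.
$$
Thus $\cG$ is an increasing bijection of $(0,\infty)$, $\vartheta=1+O(\theta)$ and $\lambda\vartheta'=O(\theta)$. Consequently
\begin{equation}\label{eq:G}
\log\bigl(\cG(\lambda e^\zeta)/\cG(\lambda)\bigr)=\vartheta(\lambda)\zeta+O\bigl(\theta\min\{|\zeta|,\zeta^2\}\bigr),\qquad\zeta\in\R .
\end{equation}

\begin{lemma}\label{lem:slice}
There is $\varkappa=1+O(\theta)$ such that $n(s):=\|u(\cdot,z)\|_{L^2(\R^d)}$ satisfies
$$
-\Delta_zn\le\cG\bigl((\varkappa n)^\e\bigr)\,n .
$$
\end{lemma}

\begin{proof}
We claim that $\|f\|_2=1$ and $\|\nabla f\|_2^2=db/2$ imply $\int_{\R^d}|f|^{p+1}\le\varkappa^\e c_*b^\theta$. We use a known method for bounding Gagliardo--Nirenberg constants; see \cite{MP} and the references there.

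By scaling we may take $b=1$. Put $q=p+1$, $\varrho=q/\e$ and $w(\xi)=1+(|\xi|^2-d/2)/\varrho>0$. Then $\int w|\hat f|^2=1$, so H\"older's inequality and Stirling's formula give
$$
\|\hat f\|_{q'}^{2\varrho}\le\int w^{-\varrho}=\Bigl(1-\frac d{2\varrho}\Bigr)^{d/2-\varrho}(\pi\varrho)^{d/2}\frac{\Gamma(\varrho-d/2)}{\Gamma(\varrho)}=(1+O(\theta))(\pi e)^{d/2}.
$$
Jensen's inequality gives $\|g_1\|_{q'}^{2\varrho}\ge\exp(-\int g_1^2\log g_1^2)=(\pi e)^{d/2}$. The sharp Hausdorff--Young inequality \cite{Be} states that $\|f\|_q/\|\hat f\|_{q'}\le\|g_1\|_q/\|g_1\|_{q'}$. Hence $\|f\|_q^q\le(1+O(\theta))^{\e/2}c_*$, as claimed.

Apply the claim to $f=u(\cdot,z)/n$. The uncertainty principle gives $Q_y[f]\ge Q_y[g_b]$. Since $n\Delta n\ge\int u\Delta_zu\dd y$, we conclude that
$-\Delta n/n\le n^\e\int f^{p+1}-Q_y[f]\le\cG((\varkappa n)^\e)$.
\end{proof}

\subsection{A one-peak condition that improves itself}
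Given $s_0>0$, define $n_0$ by $s_0^2\,\cG(n_0^\e)=\beta^2$. Put $\vartheta_0:=\vartheta(n_0^\e)$ and
$$
M(t):=e^{\beta t}\,n(s_0e^t)/n_0,\qquad\ell:=\sqrt\beta\,(2-\e\beta\vartheta_0).
$$
We call $s_0$ a \emph{center} of $u$ if
\begin{equation}\label{eq:center}
|\ell|\le1,\qquad M(0)\ge1,\qquad\sup_{t\in\R}M(t)\cosh^{\beta/2}t\le2 .
\end{equation}
We call it a \emph{strict center} if all three inequalities are strict.

\begin{proposition}\label{prop:key}
There is an absolute constant $C_0$ with the following property. If $m\ge C_0d$ and $u$ has a center, then $u$ has a strict center, and
\begin{equation}\label{eq:tail}
F(0,z)\le C\beta^{5/2}F(0)\,\bigl(s^2F(0)\bigr)^{-5/4}.
\end{equation}
\end{proposition}

\begin{proof}
Let $s_0$ be a center. We use the variables $s=s_0e^t$ and $\xi=\sqrt\beta\,t$. Put
$$
b:=b(n_0^\e),\qquad g:=g_b,\qquad F_0:=n_0^\e c_*b^\theta,\qquad k_0:=\e F_0/2=b-b^{-1},
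$$
and $\zeta:=\e\log(n/n_0)=\e\log M-\e\beta t$. Note that $s_0^2F_0=\vartheta_0\beta^2$, so $s_0^2k_0=(1+o(1))\beta$.

\step{Step 1: pointwise bounds.}
Lemma \ref{lem:slice} reads
\begin{equation}\label{eq:sub}
-M_{\xi\xi}\le\beta(\Gamma-1)M,\qquad\Gamma(t):=\beta^{-2}s^2\,\cG((\varkappa n)^\e).
\end{equation}
By \eqref{eq:G} and $\min\{|t|,t^2\}\le C\log\cosh t$,
\begin{equation}\label{eq:logG}
\beta\log\Gamma=\ell\xi+2\log M+o(1)\bigl(1+|\log M|+\beta\log\cosh t\bigr).
\end{equation}
We have $\beta\log\cosh t\ge c\min\{\xi^2,\sqrt\beta|\xi|\}$. So \eqref{eq:center} gives
\begin{equation}\label{eq:Gbound}
\Gamma(t)\le e^{C/\beta}\cosh^{-0.9}t\le2e^{-0.9|t|}.
\end{equation}
In particular $M_{\xi\xi}\ge-C$. Since $0<M\le2$, it follows that $|M_\xi|\le C$. Hence $M\ge1/2$ on an interval $|\xi|\le c_1$.

The function $\psi:=-sn'/n=\beta-M_t/M$ is $O(e^{2t})$ as $t\to-\infty$, and it satisfies $\psi_t\le\beta^2\Gamma-2\beta\psi+\psi^2$. For $t\le-1$ it stays below $2\beta e^{0.9t}$. Indeed, this barrier is less than $\beta$, so at a first contact we would have $\psi_t\le\psi(\psi-\beta)<0$. Integrating gives $n(0)\le e^\beta n(s_0/e)\le2e^{2\beta}n_0$. Thus $n(0)^\e\le Cn_0^\e$.

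Lemma \ref{lem:mono} gives $u(y,z)\ge u(0,z)e^{-(1+k)r^2/2}$. Since $1+k\le b(1+k/k_0)$, this yields
\begin{equation}\label{eq:Fn}
F(0,z)\le CF_0\,(n/n_0)^\e\,(1+k/k_0)^\theta .
\end{equation}
At $z=0$ we get $k/k_0\le C(1+k/k_0)^\theta$. Therefore
\begin{equation}\label{eq:lip}
F\le CF_0,\qquad\sigma_z\le k\le Ck_0,\qquad\sigma_y\le Cb .
\end{equation}
For $t\ge0$, \eqref{eq:center} gives $(n/n_0)^\e\le Ce^{-5t/2}$. So $F(0,z)\le C\beta^2s_0^{1/2}s^{-5/2}$ for all $z$, by \eqref{eq:Fn} and \eqref{eq:lip}. Since $s_0^2\le C\beta^2/F(0)$, this proves \eqref{eq:tail}.

\step{Step 2: moments in the confined variables.}
Let $\nu$ be the probability measure $u^2\dd x/\|u\|_2^2$, and write $\nu(f)=\int f\dd\nu$. Its marginal in $\xi$ is proportional to $M^2e^{2t}\dd\xi$, and $\int M^2e^{2t}\dd\xi$ lies between two positive constants. By \eqref{eq:center},
\begin{equation}\label{eq:tmom}
\nu(|t|>1)\le Ce^{-cm},\qquad\nu(e^{40|t|})\le C,\qquad\nu\bigl((e^{2t}-1)^4\bigr)\le Cm^{-2}.
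\end{equation}
Put $R:=br^2$ and $Y:=R-d/2$. We claim that, for some absolute $K\ge1$,
\begin{equation}\label{eq:Rmom}
\nu(R^{10})\le Cd^{10},\qquad\nu(R>Kd)\le Ce^{-d}.
\end{equation}
If $b\le2$, use $\sigma_y\ge1$. It shows that $2r^2$ is stochastically dominated by a $\chi^2_d$ variable, and \eqref{eq:Rmom} follows. If $b\ge2$, then $bs_0^2\le\frac43k_0s_0^2\le m$, so $R\le me^{2t}r^2/s^2$. Since $\sigma_y\ge\sigma_z$, the restriction of $u$ to each sphere centered at $0$ is nonincreasing in $r/s$. Hence $r^2/s^2$ is dominated by a quotient $\chi_d^2/\chi_m^2$ of independent variables. Now \eqref{eq:Rmom} follows from \eqref{eq:tmom} and the standard $\chi^2$ bounds.

Define
$$
\iota:=\frac{\|\nabla_yu+byu\|_2^2}{b\|u\|_2^2}=\nu\bigl(R(1-\sigma_y/b)^2\bigr).
$$
By \eqref{eq:lip} and \eqref{eq:Rmom}, $\iota\le Cd$. For a polynomial $\chi=\chi(R)$, integration by parts in $y$ gives
\begin{equation}\label{eq:ibp}
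\nu(Y\chi)=\nu(R\chi')+\nu\bigl(R\chi\,(1-\sigma_y/b)\bigr)\le\nu(R\chi')+\iota^{1/2}\nu(R\chi^2)^{1/2}.
\end{equation}
By \eqref{eq:Rmom}, $\nu(R^3Y^2)\le K^2d^2\nu(RY^2)+C$. Taking first $\chi=RY$ and then $\chi=Y$ in \eqref{eq:ibp}, we obtain
\begin{equation}\label{eq:Ymom}
\nu(RY^2)\le Cd^2(1+\iota),\qquad\nu(Y^2)\le Cd(1+\iota).
\end{equation}

\step{Step 3: the slices are almost Gaussian.}
By \eqref{eq:Ymom} there is $s_1$, with $|\xi|\le c_1$, such that the normalized slice $f=u(\cdot,s_1)/n(s_1)$ satisfies $\int Y^2f^2\le Cd(1+\iota)$. Also $\int Y^2g^2=d/2$. So both $f^2$ and $g^2$ give mass at least $1/2$ to the shell $|Y|\le D:=C\sqrt{d(1+\iota)}$. Hence $|\log(f/g)|\le1$ somewhere in this shell. By \eqref{eq:lip}, $|\partial_Y\log(f/g)|\le C$. Thus $|\log(f/g)|\le CD$ at $Y=0$.

We have $n(s_1)^\e=n_0^\e e^{O(m^{-1/2})}$, and $n_0^\e g^\e=F_0e^{O(\e)}$ at $Y=0$. Since $\e D\le C$, it follows that $|F-F_0|\le Ck_0(D+\sqrt m)$ at $(Y,s)=(0,s_1)$. By \eqref{eq:lip}, $|\partial_YF|\le Ck_0$ and $|\partial F/\partial(s^2)|\le Ck_0^2$. Therefore, on all of $\R^N$,
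$$
|F-F_0|\le Ck_0\bigl(D+\sqrt m+|Y|+m|e^{2t}-1|\bigr).
$$

For our value of $b$, the right side of \eqref{eq:Ly} is $b\e(F_0-F)y_iu$. Test \eqref{eq:Ly} with $\partial_{y_i}u+by_iu$ and use the last assertion of Lemma \ref{lem:mono}. This gives $\|\partial_{y_i}u+by_iu\|_2\le\frac\e2\|(F-F_0)y_iu\|_2$. Using $k_0\le b$, \eqref{eq:tmom}, \eqref{eq:Rmom} and \eqref{eq:Ymom}, we get
$$
\iota\le\frac{\e^2}{4b^2}\,\nu\bigl(R(F-F_0)^2\bigr)\le C\e^2\bigl(d^2(1+\iota)+dm\bigr).
$$
Hence $\iota\le Cd/m$.

Write $u=\bar n(s)g+u^\perp$, where now $u^\perp(\cdot,z)\perp g$, and put $\bar M:=e^{\beta t}\bar n/n_0\in(0,M]$. The operator $-\Delta_y+b^2r^2$ has spectral gap $2b$, so $\|u^\perp\|_2^2\le\frac\iota2\|u\|_2^2$. Thus
\begin{equation}\label{eq:close}
\int(M^2-\bar M^2)e^{2t}\dd\xi=o(1).
\end{equation}

\step{Step 4: the limit profile.}
It remains to find a strict center. Suppose that this fails along a sequence with $d/m\to0$. By Step 1, a subsequence satisfies $\ell\to\ell_\infty$ and $M\to M_\infty$ locally uniformly in $\xi$. The limit has $M_\infty(0)\ge1$ and $0\le M_\infty\le2e^{-\xi^2/4}$. In this step $\xi$ ranges over a fixed compact interval, on which the constants may depend.

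We need an inequality opposite to \eqref{eq:sub}. By convexity, $u^p\ge p(ng)^\e u-\e(ng)^p$. Also $(H_y-d)g=(Q_y[g]-k_0Y)g$. Projecting \eqref{eq:main} on $g$ therefore gives
$$
-\Delta\bar n\ge\bigl(F_0e^\zeta-Q_y[g]\bigr)\bar n-2k_0e^\zeta(n-\bar n)+\int\bigl(p(ng)^\e+k_0Y\bigr)g\,u^\perp\dd y .
$$
Here $p(ng)^\e=\tilde Fe^{-\e Y/2}$, where $\tilde F=F_0e^{\zeta+O(\e)}$ does not depend on $y$. We have
$$
\tilde F\le CF_0,\qquad |\tilde F/F_0-1|\le Cm^{-1/2}(1+|\log M|),\qquad e^{-\e Y/2}=1-\tfrac\e2Y+O(\e^2Y^2),
$$
the last because $Y\ge-d/2$. The constant term does not contribute to the integral. The linear terms add up to $k_0(1-\tilde F/F_0)Y$. Since $\|Yg\|_2\le\sqrt d$ and $\|Y^2g\|_2\le Cd$, the integral has modulus at most
$$
Ck_0\bigl(\sqrt{d/m}\,(1+|\log M|)+\e d\bigr)n .
$$
Now use $F_0=\vartheta_0\cG(n_0^\e)$ and $Q_y[g]=F_0-\cG(n_0^\e)$. In the variable $\xi$ we obtain
\begin{equation}\label{eq:super}
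-\bar M_{\xi\xi}\ge\beta(\bar\Gamma-1)\bar M-C(M-\bar M)-o(1),\qquad\bar\Gamma:=e^{2t}\bigl(1+\vartheta_0(e^\zeta-1)\bigr).
\end{equation}
For $\zeta\le1$ we have $\bar\Gamma=e^{2t+\vartheta_0\zeta}+O(\theta\zeta^2)$. Together with \eqref{eq:logG}, this shows that both $\beta(\Gamma-1)$ and $\beta(\bar\Gamma-1)$ equal
$$
\ell\xi+2\log M+o(1)(1+\log^2M).
$$
The product $M\log^2M$ is bounded. So, by \eqref{eq:close}, we may pass to the limit in \eqref{eq:sub} and \eqref{eq:super} in the sense of distributions. The result is
$$
-M_\infty''=(\ell_\infty\xi+2\log M_\infty)M_\infty\qquad\text{in }\R ,
$$
with the convention $0\log0=0$.

The function $M_\infty'^2+M_\infty^2(\ell_\infty\xi+2\log M_\infty-1)$ tends to $0$ at $\pm\infty$, and its derivative is $\ell_\infty M_\infty^2$. Hence $\ell_\infty=0$, and this function vanishes identically. At a maximum point $\xi_0$ we get $M_\infty(\xi_0)=e^{1/2}$. Uniqueness for the initial value problem gives
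$$
M_\infty(\xi)=e^{(1-(\xi-\xi_0)^2)/2},
$$
the Gaussian soliton of the logarithmic Schr\"odinger equation \cite{BM}.

\step{Step 5: recentering.}
Replace $s_0$ by $s_0e^{t_0}$, where $t_0=\xi_0/\sqrt\beta$, and mark the new quantities with a hat. By \eqref{eq:G} and $\ell\to0$, we have $\log(\hat n_0/n_0)=-\beta t_0+o(1)$. Since $\lambda\vartheta'=O(\theta)$, we also have $\hat\ell=\ell+O(\theta)\to0$. Hence $\hat M(t)=(1+o(1))M(t+t_0)$, and $\hat M\to e^{(1-\xi^2)/2}$ locally uniformly.

By \eqref{eq:Gbound} there is $K'$, independent of the term of the sequence, such that
$$
\hat\Gamma(t)=\Gamma(t+t_0)\le\cosh^{-1/2}t\le1-\tfrac14\tanh^2t\qquad\text{for }|\xi|\ge K'.
$$
Let $\Psi:=\cosh^{-\beta/2}t$. On $|\xi|\le K'$ we have $\hat M/\Psi\to e^{1/2-\xi^2/4}$ uniformly, so eventually $\hat M\le1.7\Psi$ there. On $|\xi|\ge K'$,
$$
\Psi_{tt}\le\tfrac14\beta^2\tanh^2t\;\Psi\le\beta^2(1-\hat\Gamma)\Psi,\qquad\hat M_{tt}\ge\beta^2(1-\hat\Gamma)\hat M ,
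$$
and both functions vanish at infinity. The maximum principle gives $\hat M\le1.7\Psi$ on $\R$. Since $\hat M(0)\to e^{1/2}$, the point $s_0e^{t_0}$ is eventually a strict center. This contradiction completes the proof.
\end{proof}

\subsection{Proof of the theorem}\label{ss:end}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Necessity is \eqref{eq:window}. Fix $d$ and $m\ge C_0d$, enlarging $C_0$ if needed. Constants may now depend on $d$ and $m$. Let $\mathcal A$ be the set of points of $\mathcal S$ with $0<\tau<1$ whose solution \eqref{eq:scale} has a center.

\step{Step 1: $\mathcal A$ is open and closed in $\mathcal S\cap\{0<\tau<1\}$.}
We have $\|w(\cdot,z)\|_{L^2(\R^d)}\le C\|w\|_{Y_\gamma}\jb z^{d/2-\gamma}$ and $\gamma-d/2>3\beta/2$. So the three quantities in \eqref{eq:center} are continuous in $(\tau,w,p,s_0)$. Openness follows from Proposition \ref{prop:key}. Every center satisfies $s_0^\beta n(s_0)\ge\frac12\max_ss^\beta n(s)$. Thus, along a sequence converging in $\mathcal S\cap\{0<\tau<1\}$, the centers stay in a compact subset of $(0,\infty)$. This gives closedness.

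\step{Step 2: $\mathcal A\cup\{S_1\}$ is a neighborhood of $S_1$ in $\mathcal S$.}
Let points of $\mathcal S$ with $\tau<1$ tend to $S_1=(1,\phi V,p_m)$. Take $s_0=\sqrt\omega\,s_*$, where $s_*$ maximizes $s^\beta V(s)$. As $\lambda\to0$ we have $\cG(\lambda)/(c_*\lambda)\to1$ and $\vartheta(\lambda)\to1$. Hence $\ell\to0$, and $M$ tends to the even decaying solution of $-M''+\beta^2M=\beta^2M^{p_m}$, which is
$$
(1+1/\beta)^{\beta/2}\cosh^{-\beta}t .
$$
As in Step 1, the convergence remains uniform after multiplication by $\cosh^{\beta/2}t$. Since $1<(1+1/\beta)^{\beta/2}<2$, the point $s_0$ is eventually a center.

\step{Step 3: $\mathcal A$ has compact closure in $\mathcal S$.}
On $\mathcal A$ we have $F(0)=1/\omega$ and $w\le1$. So \eqref{eq:tail} gives $w(0,z)^\e\le C\jb z^{-5/2}$. We extend this bound off the axis by Lemma \ref{lem:mono}. If $\tau\ge1/2$, the inequality $\sigma_y\ge1$ gives $w(y,z)\le e^{-r^2/4}w(0,z)$. If $\tau\le1/2$, the inequality $\sigma_y\ge\sigma_z$ gives $w(y,z)\le w(0,z')$, where $|z'|^2=(1-\tau)r^2+s^2$. In both cases
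$$
w^\e\le C\jb x^{-5/2},
$$
uniformly on $\mathcal A$. Since $w=G_\tau(w^\e w)$, Lemma \ref{lem:green} turns a bound for $w$ in $Y_\sigma$ into a bound in $Y_{\min\{\sigma+1/2,\gamma\}}$. After finitely many steps, $w$ is bounded in $Y_\gamma$. Also $p\in[p_N,p_m]\subset J$. The claim follows from the compactness of $\mathcal T$.

\step{Step 4: continuation.}
Let $\tau_0\in(0,1)$. By Steps 1--3 and Lemma \ref{lem:S}\,(b), the set $(\mathcal A\cup\{S_1\})\cap\{\tau\ge\tau_0\}$ is compact and relatively open in $\mathcal S\cap\{\tau\ge\tau_0\}$. So a connected subset of it joins $S_1$ to a point with $\tau=\tau_0$. If $p(\tau_0)$ is the exponent of that point, Lemma \ref{lem:S} gives $[p(\tau_0),p_m)\subset\cP$. By Step 3 and Lemma \ref{lem:S}\,(c), these points converge to $S_0$ as $\tau_0\to0$. Hence $p(\tau_0)\to p_N$, and $(p_N,p_m)\subset\cP$.
\end{proof}

\begin{thebibliography}{99}

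\bibitem{BFP} R. Bam\'on, I. Flores and M. del Pino, Ground states of semilinear elliptic equations: a geometric approach, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 17 (2000), 551--581.

\bibitem{Be} W. Beckner, Inequalities in Fourier analysis, \emph{Ann. of Math.} 102 (1975), 159--182.

\bibitem{BBJV} J. Bellazzini, N. Boussa\"id, L. Jeanjean and N. Visciglia, Existence and stability of standing waves for supercritical NLS with a partial confinement, \emph{Comm. Math. Phys.} 353 (2017), 229--251.

\bibitem{BM} I. Bia{\l}ynicki-Birula and J. Mycielski, Nonlinear wave mechanics, \emph{Ann. Physics} 100 (1976), 62--93.

\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, \emph{Comm. Pure Appl. Math.} 42 (1989), 271--297.

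\bibitem{CWZZ} Z. Chen, Y. Wang, J. Zhang and X. Zhong, Liouville theorems and symmetry of positive solutions for partially confined nonlinear Schr\"odinger equations, arXiv:2608.21724.

\bibitem{Fu} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} 13 (1966), 109--124.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, In\'egalit\'es de Sobolev pr\'ecis\'ees, \emph{S\'eminaire \'Equations aux D\'eriv\'ees Partielles} 1996--1997, Exp. IV, \'Ecole Polytechnique.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.

\bibitem{JS} L. Jeanjean and L. Song, Multiplicity result for a mass supercritical NLS with a partial confinement, arXiv:2502.11472.

\bibitem{Le} M. Ledoux, On improved Sobolev embedding theorems, \emph{Math. Res. Lett.} 10 (2003), 659--669.

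\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, \emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.

\bibitem{MP} C. Morosi and L. Pizzocchero, On the constants for some fractional Gagliardo--Nirenberg and Sobolev inequalities, arXiv:1611.00734.

\bibitem{St} A. J. Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, \emph{Information and Control} 2 (1959), 101--112.

\bibitem{Zh} X. Zhong, Spectral-edge continuation, dimensional crossover, and endpoint stability for partially confined nonlinear Schr\"odinger equations, arXiv:2610.14585.

\end{thebibliography}

\end{document}
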